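\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Unique factorization of products of $2$--polyhedra]{Unique factorization of products of $2$--dimensional polyhedra with an application to Cartesian roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Cartesian product of any finite number of prime compact connected polyhedra of dimension at most two determines its factors up to homeomorphism and order, provided that no factor is an arc. Neither the restriction on arcs nor the restriction on dimension can be dropped. We also give applications to cancellation and to Ulam's problem on Cartesian powers for $3$--dimensional pseudomanifolds.
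\end{abstract}

\maketitle

\section{Introduction}

In 1938, Borsuk \cite{B38} proved that a polyhedron can be written in at most one way as a Cartesian product of $1$--dimensional factors. In 1945, he showed \cite{B45} that a closed connected manifold has at most one decomposition into prime factors of dimension at most two. Uniqueness fails for $3$--dimensional factors, since distinct Seifert manifolds can become homeomorphic after multiplication by a circle (see \cite{KS17}). For general $2$--dimensional factors there is one familiar obstruction: a disc with two holes and a torus with one hole become homeomorphic after multiplication by an arc. It is natural to ask whether the arc is the only source of nonuniqueness in this range.

Several cases of this question have been settled. Rosicki treated products of total dimension three \cite{R90a}, products of two $2$--polyhedra \cite{R04}, and the case in which one of the two decompositions consists of graphs \cite{R97}. Male\v si\v c, Repov\v s, Rosicki and Zastrow \cite{MRRZ} treated products of two surfaces with boundary. For the related problem of recovering a space from one of its powers, there are the results of Fox \cite{F47} on surfaces and of Rosicki \cite{R87,R90b} on $2$--polyhedra. As far as we know, the general question has remained open, even for products of three surfaces with boundary.

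In this paper, we answer it. A product of any number of prime connected polyhedra of dimension at most two, none of them an arc, has no other decomposition into such factors (Theorem \ref{T: main}).

Like Borsuk and Rosicki, we start from the set of points at which a product fails to be a manifold. Its natural strata allow us to pair off the singular factors of two decompositions and to find stratum-preserving homotopy equivalences between them. The main difficulty is that a homeomorphism need not respect the corners of a product, so these equivalences appear to carry no information about the boundaries of the factors. We recover this information from a version of Lebesgue's covering theorem: a product of curves can be pushed into the boundary only if one of the curves can. The arc turns out to be the only prime factor that this argument cannot handle.

As an application, we obtain cancellation theorems, and we show that a compact connected $3$--dimensional pseudomanifold with at least one intrinsic vertex is determined by any of its Cartesian powers. The corresponding statement for closed $3$--manifolds is false \cite{KS02}.

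\section{Strata and factorization properties of products of 2--polyhedra}\label{S: main}

Throughout, polyhedra are compact and $\cong$ means homeomorphic. Homology has $\Z/2$ coefficients unless others are shown, and $b_1=\dim H_1$.

\begin{definition}
A \emph{factor} is a connected polyhedron of dimension $1$ or $2$. It is \emph{prime} unless it is homeomorphic to a product of two $1$--dimensional factors.
\end{definition}

\begin{theorem}\label{T: main}
Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be prime factors such that
\[X_1\times\dots\times X_n\cong Y_1\times\dots\times Y_m.\]
If no $X_i$ is an arc, then $m=n$ and, after renumbering, $X_i\cong Y_i$ for every $i$.
\end{theorem}

The proof occupies the rest of this section. We first describe the strata of a product.

\begin{definition}
Each point $x$ of a factor $K$ has a neighborhood that is an open cone on a finite graph $\Lambda$, its \emph{link}. Let $B\subset\Lambda$ be the set of points of valence at least $3$. We call $x$
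\begin{enumerate}
\item \emph{regular} if $\Lambda$ is a point, two points, an arc or a circle,
\item a \emph{seam point} if $\Lambda$ is the cone or the suspension on three or more points,
\item a \emph{vertex} otherwise.
\end{enumerate}
The \emph{strata} of $K$ are the components of the regular set (\emph{pages}), the components of the set of seam points (\emph{seams}), and the vertices. The union of the seams and vertices is denoted by $\Sigma_K$, and $K$ is \emph{singular} if $\Sigma_K\neq\emptyset$. Each stratum is a connected manifold, possibly with boundary, and $\bd K$ denotes the union of these boundaries.
\end{definition}

Near a vertex, the seams are the rays over $B$. A seam is a circle, an arc, or a noncompact interval whose one or two ends converge to vertices. Writing $T\le U$ when $T\subset\overline U$ makes the strata into a finite connected poset $P(K)$. The minimal strata of a singular factor are its vertices, circle seams and arc seams. The \emph{depth} of a stratum is the largest length of a chain ascending from it. So pages have depth $0$, seams have depth $1$, and a vertex has depth $1$ or $2$ according as $B$ is empty or not.

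We stratify a product $X$ of factors by the products of strata. Its poset is the product poset, and depth is additive. The union $\bd X$ of the boundaries of the strata is the set of points having some coordinate in the boundary of its factor.

A \emph{branch} of a union of strata at $x$ is a component of its intersection with a small product of conical neighborhoods of the coordinates of $x$. Branches are topologically defined, as elements of the inverse limit of the sets of components over all neighborhoods of $x$.

\begin{proposition}\label{P: strata}
A homeomorphism $X\to Y$ between products of factors carries strata onto strata. In particular, it carries $\bd X$ onto $\bd Y$.
\end{proposition}

\begin{proof}
Let $X^{(k)}$ be the union of the strata of depth at least $k$. The strata are the components of the sets $X^{(k)}-X^{(k+1)}$, so it suffices to describe each $X^{(k)}$ topologically.

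We claim that $X-X^{(1)}$ is the set of points near which $X$ is a manifold, possibly with boundary. One inclusion is clear. Suppose that $X$ is a $d$--manifold near $x$, so that all nearby local homology has rank at most one and lies in degree $d$. Suppose also that some $x_i$ is singular, with link $\Lambda$. Perturb the other coordinates to interior points of pages, of total dimension $d'$. If $B\neq\emptyset$, we can perturb $x_i$ to an interior point of a seam, where the local homology has rank at least $2$; this is impossible. If $B=\emptyset$, then $\Lambda$ is disconnected. Its reduced $H_0$ forces $d=d'+1$ and forces $\Lambda$ to have two components. One of these is $1$--dimensional, since $x_i$ is singular, and so there is nearby local homology in degree $d'+2$. This contradiction proves the claim.

Let $\mathcal B(x)$ be the set of branches of $X-X^{(1)}$ at $x$. It is the product of the sets $\mathcal B(x_i)$, and for singular $x_i$ we have $\mathcal B(x_i)=\pi_0(\Lambda-B)$. For $y$ near $x$ there is a natural map $\mathcal B(y)\to\mathcal B(x)$. We claim that, for $k\geq1$, a point $x\in X^{(k)}$ has depth exactly $k$ if and only if this map is bijective for all $y\in X^{(k)}$ near $x$. This will complete the proof by induction.

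If $x$ has depth $k$, then all such $y$ lie in the stratum of $x$, and the map is bijective. If $x$ has larger depth, choose a singular coordinate $x_i$. We may move it so as to lower its depth by one without leaving $X^{(k)}$. If $x_i$ has depth $1$, then $\mathcal B(x_i)$ has at least two elements, while a regular point has only one branch. If $x_i$ has depth $2$, we may move it along the ray over any $b\in B$. Bijectivity then says that each component of $\Lambda-B$ has exactly one end at $b$. If this holds for every $b$, then $B$ has one or two elements, and $\Lambda$ is the cone or the suspension on a finite set. This contradicts the fact that $x_i$ is a vertex.
\end{proof}

Following Fox \cite{F57}, the \emph{completion} $\wh T$ of a stratum $T$ is the space of pairs consisting of a point of $\overline T$ and a branch of $T$ at that point. It contains $T$ and maps onto $\overline T$. We write $A(T)=\wh T-T$. The completion of a product is the product of the completions. A map that carries strata into strata induces maps of completions, and the same is true for families of such maps with locally connected parameter space.

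The completion of a noncompact $1$--dimensional stratum is an arc. The completion of a $2$--dimensional page $S$ is a compact connected surface, and $A(S)$ is made of three kinds of pieces:
\begin{itemize}
\item \emph{corners}, which are points lying over vertices;
\item \emph{sides}, which are intervals in $\bd\wh S$, each mapped homeomorphically onto a seam;
\item \emph{rims}, which are circles in $\bd\wh S$, each covering a circle seam.
\end{itemize}
A corner lies in the interior of $\wh S$ if it comes from a circle component of a link. The components of $\bd S=\bd\wh S-A(S)$ are \emph{free circles} and \emph{free arcs}. We regard a free arc as a path in $\wh S$ from $A(S)$ to $A(S)$. The factor $K$ is obtained by gluing its completed pages to $\Sigma_K$ along the maps $A(S)\to\Sigma_K$.

We can now pair off the singular factors of two decompositions. The first paragraph of the next proof is the standard refinement argument for posets and graphs; compare Hashimoto \cite{H} and Sabidussi \cite{S}.

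\begin{lemma}\label{L: pairing}
Let $h\colon X\to Y$ be a homeomorphism between products of prime factors. The singular factors of $X$ and of $Y$ can be paired off so that the following holds for each pair $K,L$. If we write $X=K\times Z$ and $Y=L\times Z'$, then there is an isomorphism $T\mapsto T'$ from $P(K)$ to $P(L)$ such that
\begin{equation}\label{E: paired}
h(T\times Z)=T'\times Z'\quad\text{for all }T\in P(K).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{P: strata}, $h$ induces an isomorphism $\eta\colon\prod P(X_i)\to\prod P(Y_j)$. This is an isometry of Hasse diagrams, in which distance is the sum of the coordinate distances. A convex subset of such a diagram is the product of its projections, because a point whose coordinates are all taken from two given points lies on a shortest path between them. Fix a minimal element $p$. The \emph{axis} of $K=X_i$ is the set of elements that agree with $p$ outside the $i$th coordinate. It is convex and closed downward, so its image is a product of connected, downward closed subsets $R_j\subset P(Y_j)$. We claim that at most one $R_j$ has more than one element. Granting this, $\eta$ carries each nontrivial axis through $p$ into an axis through $\eta(p)$, and by symmetry onto it. The $i$th coordinate of any element is that of the nearest point of the $i$th axis, so the lemma follows.

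Suppose that the claim fails. Chains in $P(K)$ have length at most $2$, so exactly two of the $R_j$ are nontrivial. Call them $R$ and $\bar R$. Each of their elements is maximal or minimal, and $P(K)=R\times\bar R$. We use $r,\bar r$ for minimal elements and $\rho,\bar\rho$ for maximal ones. Then $(r,\bar r)$ is a vertex of $K$, the pairs $(\rho,\bar r)$ and $(r,\bar\rho)$ are noncompact seams, and $(\rho,\bar\rho)$ is a page. There are fixed products of minimal strata $M$ and $M'$ such that $h$ induces homeomorphisms
\begin{equation}\label{E: split}
\wh T\times M\cong\wh U\times\wh V\times M'\quad\text{for }T=(U,V)\in R\times\bar R.
\end{equation}

Let $E(\rho)$ be the set of components of $A(\rho)$, and define $E(\bar\rho)$ likewise. By \eqref{E: split}, $E(\rho)$ is identified with the set of ends of the seam $(\rho,\bar r)$, for every $\bar r$. So it has one or two elements, and each lies over a minimal element of $R$. Let $\Gamma$ be the graph with a node for each $r$ and an edge for each $\rho$, attached as $E(\rho)$ prescribes; if $E(\rho)$ has one element, the other end of the edge is left free. Define $\bar\Gamma$ in the same way. We obtain a homeomorphism from $\Sigma_K$ onto the union of the corresponding cells of $\Gamma\times\bar\Gamma$.

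Apply \eqref{E: split} to the page $S=(\rho,\bar\rho)$. Its sides are indexed by $E(\rho)\sqcup E(\bar\rho)$, and its corners by $E(\rho)\times E(\bar\rho)$. Their incidences, and their maps to $\Sigma_K$, are those of the corresponding part of the boundary of the square $\rho\times\bar\rho$ in $\Gamma\times\bar\Gamma$. In particular, $A(S)$ is an arc or a circle in $\bd\wh S$. Choose $r<\rho$ and $\bar r<\bar\rho$. Vertices and completed noncompact seams are contractible, so \eqref{E: split} gives $b_1(\wh\rho)=b_1(r)$ and the same equation for $\bar\rho$ and $\bar r$. It then gives $b_1(\wh S)=0$. Thus $\wh S$ is a disc, and the homeomorphism extends over it. Hence $K\cong\Gamma\times\bar\Gamma$, which contradicts primality.
\end{proof}

We turn next to the boundary. A homotopy into a product of factors is \emph{stratified} if the track of each point stays in one stratum.

\begin{definition}
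For a $2$--dimensional page $S$, let $S^\circ$ be $\wh S$ with its interior corners removed. The \emph{anchors} of $S$ are its sides and its corners in $\bd\wh S$. The page is \emph{thin} if $S^\circ$ is a disc and $A(S)$ is either connected or the union of two anchors. A thin page is a \emph{bigon} if $A(S)$ is one side, and a \emph{rectangle} if $A(S)$ is two sides.
\end{definition}

The boundary of the universal cover of $S^\circ$ consists of lines, unless $S^\circ$ is a disc. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $S$ is not thin, then in the universal cover of $S^\circ$ every lifted free arc joins two distinct lifted anchors, and no two lifted free arcs join the same pair.
\end{itemize}

\begin{definition}\label{D: route}
A \emph{route} in a factor $K$ is a map $\alpha\colon D\to K$ of one of three types.
\begin{enumerate}
\item $D$ is a point, sent to a stratum with empty boundary. Such a route is never peripheral.
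\item $D$ is a circle, sent into a page. The route is \emph{peripheral} if some odd power of it is homotopic, within the page, into $\bd K$.
\item $D$ is an interval or a circle, and $\alpha^{-1}(\Sigma_K)$ is a finite nonempty set of \emph{marked points} containing $\bd D$. The marked points in the interior of $D$ are sent to arc seams. Each \emph{piece} of $\alpha$ between consecutive marked points runs from an anchor to an anchor in a $2$--dimensional page that is not a bigon. The route is \emph{peripheral} if it is stratified homotopic to a route that lies in $\bd K$, except for endpoints at vertices.
\end{enumerate}
A route that is not peripheral is \emph{essential}.
\end{definition}

The stratified homotopy class of a route of type (3) is determined by the homotopy classes of its pieces in the surfaces $S^\circ$, with endpoints moving in their anchors. Moreover, a family of routes in one such class, with the same marked points and parametrized by a polyhedron, is stratified homotopic to a constant family. Indeed, anchors are contractible and the surfaces $S^\circ$ involved are aspherical. So we may first contract the images of the marked points and then contract the pieces, using a collar of $\bd\wh S$ to keep their interiors in $S$.

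\begin{lemma}\label{L: essential}
Every prime factor other than an arc has an essential route.
\end{lemma}

\begin{proof}
We may assume that every stratum of $K$ has nonempty boundary. If $K$ is not singular, it is a surface other than a disc or an annulus. In a M\"obius band we take the core. Otherwise $H_1(K;\Z)$ is free of rank at least $2$, and we take a loop whose class lies on none of the finitely many lines spanned by boundary classes.

If $K$ is singular, then it has no vertices and all its seams are arcs. Suppose that some page is not thin. Choose one of its sides, and let $\beta$ and $\beta'$ be the free arcs leaving the two endpoints of that side. Take a route with two pieces, homotopic to the reverse of $\beta$ and to $\beta'$, which meet at a point of the side. By $(*)$, a representative in $\bd K$ would have to reach the side at one endpoint and leave it from the other. So this route is essential.

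If all pages are thin, they are bigons and rectangles, and $K$ is an interval bundle over a graph. The bundle is nontrivial because $K$ is prime. A closed route through rectangles along which the interval is reversed is then essential.
\end{proof}

The next proposition is the key to the theorem. Its first half is the cup product proof of Lebesgue's covering theorem.

\begin{proposition}\label{P: Lebesgue}
Let $X=K_1\times\dots\times K_n$ be a product of factors, and let $\alpha_i\colon D_i\to K_i$ be routes. Suppose that $\prod\alpha_i$ is stratified homotopic to a map $f$ with $f(d)\in\bd X$, except possibly when some $d_i$ is an endpoint of an interval that $\alpha_i$ sends to a vertex. Then some $\alpha_i$ is peripheral.
\end{proposition}

\begin{proof}
Let $J$ be the set of indices for which $D_i$ is not a point. For $i\notin J$, the coordinate $f_i$ misses $\bd K_i$. For $i\in J$, choose an open collar $N_i$ of $\bd K_i$ in the complement of the vertices. We take it to be conical near each vertex and to deform into $\bd K_i$ by a stratified homotopy that is also conical there.

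Shorten each interval $D_i$ slightly at any endpoint that is sent to a vertex. We remove so little that, over the removed part, the $i$th coordinate of the whole homotopy stays in a conical neighborhood of that vertex. Let $D$ be the product of the shortened domains. Then $f(D)\subset\bd X$. After a fine triangulation, $D$ is a union of subcomplexes $U_i$, $i\in J$, with $f_i(U_i)\subset N_i$.

Let $E_i\subset D$ be the set on which the $i$th coordinate is an endpoint. Let $u_i\in H^1(D,E_i)$ be pulled back from the generator of the $i$th domain. The product of the $u_i$ is nonzero in $H^{|J|}(D,\bd D)$. If every $u_i$ vanished on $(U_i,U_i\cap E_i)$, then $u_i$ would come from $H^1(D,U_i\cup E_i)$, and the product would be zero. So some $U_i$ contains a curve $\gamma$ that is either a path between the two components of $E_i$ or a loop of odd degree in the $i$th coordinate.

Fix this $i$, and let $\gamma_i$ be the $i$th coordinate of $\gamma$. After shortening and perturbing $\gamma$ within $f_i^{-1}(N_i)$, we may assume that $\gamma_i$ meets the marked points finitely often and meets the endpoints only at its own endpoints. Pushing $f_i\gamma$ across the collar shows that $\alpha_i\gamma_i$ is stratified homotopic to a curve $\beta$ in $\bd K_i$. At an endpoint that was shortened, we prolong $\beta$ to the vertex along a boundary ray. This does not affect the homotopy classes of the pieces, since the branch containing that ray is simply connected.

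If $\alpha_i$ has type (2), we are done. For type (3), we must remove the backtracking of $\gamma_i$. Form a directed graph as follows. For each interior marked point, take two nodes, namely the endpoints of its seam. For each endpoint of $D_i$, take one node. Draw an arrow between nodes at consecutive marked points when the intervening piece of $\alpha_i$ is homotopic to a path in the boundary of its page that runs between them. Exactly one free arc leaves a given side at a given endpoint, and the pages are not bigons. Hence each interior node has at most one incoming arrow and at most one outgoing arrow.

A part of $\gamma_i$ that leaves a marked point and returns to it, without meeting another, gives a part of $\beta$ that is homotopic into a side. This part returns to the endpoint from which it started, again because the page is not a bigon. So $\beta$ defines a walk in our graph. If $D_i$ is an interval, the walk joins the two extreme nodes, and hence some directed path does. If $D_i$ is a circle, the walk is closed and has odd degree. Every directed cycle goes around $D_i$ once or twice, so there must be one that goes around once. In either case $\alpha_i$ is peripheral.
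\end{proof}

We will also need the following standard consequence of the classification of surfaces.

\begin{lemma}\label{L: surfaces}
If a homotopy equivalence between compact connected surfaces restricts to a homeomorphism of their boundaries, then this restriction extends to a homeomorphism of the surfaces.
\end{lemma}

\begin{proof}
The closed case is the classification itself. A surface with boundary is orientable exactly when its boundary circles can be oriented so as to sum to zero in integral homology, and the orientations that do so are the two boundary orientations. The two surfaces therefore have the same Euler characteristic, number of boundary circles and orientability. In the orientable case, the given homeomorphism respects suitably chosen boundary orientations. These conditions suffice for it to extend.
\end{proof}

From here through Proposition \ref{P: cancel}, we work in the following setting. The factors $K$ and $L$ are prime and singular. The spaces $Z$ and $Z'$ are products of prime factors, none of them an arc. The homeomorphism $h\colon K\times Z\to L\times Z'$ satisfies \eqref{E: paired}, and we put $\theta=\pr_L\circ h$. Note that $h$ induces homeomorphisms $\wh T\times Z\to\wh{T'}\times Z'$. Let $\zeta\colon W\to Z$ be a product of essential routes, one for each factor of $Z$.

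\begin{lemma}\label{L: minimal}
Corresponding minimal strata of $K$ and $L$ are both vertices, both arc seams, or both circle seams, and $\dim T=\dim T'$ for all $T$. Furthermore, either $K\cong L$, or there is a point $x_0\in K$ such that $z\mapsto\pr_{Z'}h(x_0,z)$ is a homotopy equivalence $Z\to Z'$.
\end{lemma}

\begin{proof}
If $T'$ is an arc seam, then $T'\times Z'$ can be deformed into $\bd(L\times Z')$ by a stratified homotopy. So the same is true of $T\times Z$. By Proposition \ref{P: Lebesgue}, applied to a point of $T$ together with $\zeta$, the minimal stratum $T$ cannot have empty boundary. By symmetry, arc seams correspond to arc seams.

Call a singular factor \emph{fibred} if $\Sigma$ consists of circle seams and all completed pages are discs, annuli or M\"obius bands. A fibred factor is determined by three kinds of data:
\begin{enumerate}
\item the incidences of pages, rims and seams, and the degrees of the rims;
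\item the homeomorphism types of the completed pages;
\item for each closed chain of annuli leading from seam to seam, whether it preserves or reverses the orientation of the seams.
\end{enumerate}
Indeed, if two fibred factors have the same data, then by (3) we can orient their seams so that corresponding annuli compare orientations in the same way. Orientation-preserving homeomorphisms of the seams then lift to the rims and extend over the pages.

The data (3) can be read from a product with $Z$. An annulus $\wh S$ with rims $b$ and $b_*$ over seams $C$ and $C_*$ gives maps
\[C\times Z\leftarrow b\times Z\to\wh S\times Z\leftarrow b_*\times Z\to C_*\times Z.\]
Each is an isomorphism on $H_1(\,\cdot\,;\Q)$. Composing around a closed chain gives an automorphism of $H_1(C\times Z;\Q)$, whose determinant is positive exactly when the chain preserves orientation.

Suppose now that a vertex of $K$ corresponds to a circle seam of $L$. Then $\dim T'=\dim T+1$ for all $T$. So $K$ is a graph, and all minimal strata of $L$ are circle seams. If $a$ is an end of an edge $e$ of $K$, lying over the vertex $v$, then $\{a\}\times Z$ maps homeomorphically onto $\{v\}\times Z$ and by a homotopy equivalence into $\wh e\times Z$. Hence each rim of $L$ has degree one, and its inclusion into its completed page is a homotopy equivalence. Thus all completed pages of $L$ are annuli. The automorphisms just described are conjugate under $h$ to identity maps. So $L$ is fibred, with the same data as $K\times S^1$, and this contradicts primality. By symmetry, the first sentence of the lemma follows.

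If $K$ has a vertex or an arc seam $T$, then $T$ and $T'$ are contractible, and any $x_0\in T$ will do. So assume that $\Sigma_K$ and $\Sigma_L$ consist of circle seams. For $x_0$ in a seam $C$, let $\mu_C\colon\pi_1Z\to\pi_1C'$ be induced by $\theta(x_0,\cdot)$.

Suppose that some $\mu_C$ is trivial. Then the isomorphism $h_*\colon\pi_1C\times\pi_1Z\to\pi_1C'\times\pi_1Z'$ carries $\pi_1Z$ into $\pi_1Z'$. The induced surjection $\Z\to\Z$ of quotients is injective, so $h_*(\pi_1Z)=\pi_1Z'$. Thus $\pr_{Z'}h(x_0,\cdot)$ is an isomorphism on all homotopy groups, and hence a homotopy equivalence.

Suppose instead that every $\mu_C$ is nontrivial. Let $S$ be a page with a rim $b$. The image of $\pi_1Z$ in $\pi_1\wh{S'}$ is normal. Computing it at a point of $b$ shows that it is the image of a nontrivial subgroup of $\pi_1b'$. So either $\wh{S'}$ is a disc, or the free group $\pi_1\wh{S'}$ has a nontrivial cyclic normal subgroup and is therefore cyclic. Thus $L$ is fibred. Since $C\times Z\cong C'\times Z'$, we have $b_1(Z)=b_1(Z')$, so $b_1(\wh S)=b_1(\wh{S'})$ and $K$ is fibred too. The homeomorphism $h$ matches the data (1) and (3). It matches (2) because annuli are distinguished from M\"obius bands by whether the inclusion of a rim is an isomorphism on $H_1$. Hence $K\cong L$.
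\end{proof}

We may assume from now on that the second alternative of Lemma \ref{L: minimal} holds.

\begin{lemma}\label{L: equivalence}
There are maps $\phi\colon K\to L$ and $\psi\colon L\to K$, inverse to one another up to stratified homotopy, of the form
\[\phi(x)=\theta(x,s(x)),\qquad\psi(y)=\pr_Kh^{-1}(y,z_0),\]
where $s\colon K\to Z$ is a map and $z_0\in Z'$.
\end{lemma}

\begin{proof}
Define $u\colon K\times Z\to K\times Z'$ by $u(x,z)=(x,\pr_{Z'}h(x,z))$. This is a map of trivial fibrations over a connected polyhedron, and it is a homotopy equivalence on one fibre. By Dold's theorem \cite{D}, it has a fibrewise homotopy inverse $u'$. Fix $z_0$, and define $s$ by $u'(x,z_0)=(x,s(x))$.

The $Z'$--coordinate of $hu'(x,z_0)$ is that of $uu'(x,z_0)$, so it is homotopic to the constant $z_0$. Perform this homotopy while keeping the $L$--coordinate fixed, and apply $\pr_Kh^{-1}$. The result is a stratified homotopy from the identity to $\psi\phi$. Next, $uh^{-1}(y,z_0)=(\psi(y),z_0)$, and so $\phi\psi(y)=\theta u'uh^{-1}(y,z_0)$. The fibrewise homotopy $u'u\simeq\mathrm{id}$ gives a stratified homotopy from $\phi\psi$ to the identity.
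\end{proof}

The maps $\phi$ and $\psi$ induce mutually inverse homotopy equivalences of the strata and of their completions. They therefore set up incidence-preserving bijections between the ends of corresponding seams, and between the corners, sides and rims of corresponding pages.

Interior corners correspond to interior corners. Otherwise, a small loop $\lambda$ about an interior corner would have $\phi\lambda$ null-homotopic near the corresponding corner, so that $\psi\phi\lambda$ would be null-homotopic in a punctured disc about the first corner. But stratified homotopies fix vertices, so $\psi\phi\lambda\simeq\lambda$ in that punctured disc. It follows that $\phi$ induces homotopy equivalences $S^\circ\to S'^\circ$ and that it respects anchors, thin pages, bigons and rectangles. In particular, it carries routes to routes.

\begin{lemma}\label{L: peripheral}
A route $\alpha$ of type \textup{(3)} in $K$ is peripheral if and only if $\phi\alpha$ is. Moreover, the free circles of corresponding pages can be matched bijectively, $c\leftrightarrow c'$, so that $\phi|c$ is homotopic in $S'$ to a homeomorphism onto $c'$.
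\end{lemma}

\begin{proof}
Suppose that $\phi\alpha$ is peripheral, and consider the family of routes
\[t\mapsto\theta(\alpha(t),\zeta(w)),\qquad w\in W.\]
Their pieces are homotopic to those of $\phi\alpha$, since $Z$ is connected and each piece has an interval as its domain. By the remark following Definition \ref{D: route}, the family is stratified homotopic to a constant family that lies in $\bd L$, except at vertex endpoints. Apply this homotopy to the $L$--coordinate of $h\circ(\alpha\times\zeta)$, and compose with $h^{-1}$. Proposition \ref{P: Lebesgue} then shows that $\alpha$ is peripheral. The same argument applies to $\psi$, and this gives the converse.

Now let $c'$ be a free circle of $S'$, and put $\alpha=\psi|c'$. We claim that $\theta\circ(\alpha\times\zeta)$ is homotopic in $S'$ into $c'$. The surface $S'$ is noncompact, so $c'$ is a primitive element of the free group $\pi_1S'$. If this group is cyclic, the claim is clear. Otherwise, consider the image of $\pi_1Z$ in $\pi_1S'$, which is normal. For $x\in S$ close to $A(S)$, the set $\theta(\{x\}\times Z)$ lies in a regular neighborhood of a component of $A(S')$. So the image is cyclic, and hence trivial. Therefore $\theta|S\times Z$ is homotopic to $\phi\circ\pr_K$, and the claim follows.

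By Proposition \ref{P: Lebesgue}, an odd power of $\alpha$ is homotopic into $\bd S$. Since $\alpha$ is not null-homotopic and free circles are primitive, $\alpha$ is homotopic to a power of a free circle of $S$. The same holds with $K$ and $L$ exchanged. In a noncompact surface, nontrivial powers of distinct free circles are not homotopic, and the last assertion follows.
\end{proof}

\begin{proposition}\label{P: cancel}
In the setting above, $K\cong L$.
\end{proposition}

\begin{proof}
Choose a homeomorphism $\sigma\colon\Sigma_K\to\Sigma_L$ that agrees with $\phi$ on the vertices, matches the ends of the noncompact seams as $\phi$ does, and is homotopic to $\phi$ on each circle seam. On an arc seam $e$ there are two choices up to isotopy, one for each bijection $\bd e\to\bd e'$. We will make these choices below.

For every page $S$, the map $\sigma$ lifts to a homeomorphism $\sigma_S\colon A(S)\to A(S')$. This lift is homotopic to the map induced by $\phi$, through maps that respect corners, sides and rims. It suffices to extend each $\sigma_S$ to a homeomorphism $\wh S\to\wh{S'}$. This is always possible for $1$--dimensional pages and for thin pages other than rectangles.

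Let $S$ be a $2$--dimensional page that is not thin. Then $\phi$ induces an equivariant bijection between the lifted anchors of $S^\circ$ and those of $S'^\circ$. By Lemma \ref{L: peripheral}, two distinct lifted anchors are joined by a free arc if and only if their images are. By $(*)$, we obtain a bijection $\beta\mapsto\beta'$ of oriented free arcs such that $\phi\beta\simeq\beta'$, with endpoints moving in anchors. If a side of $S$ lies over an arc seam $e$, then its two endpoints are ends of free arcs. So this bijection \emph{prescribes} a bijection $\bd e\to\bd e'$.

Suppose that $\sigma$ obeys all the prescriptions made by $S$. Using the bijections of free arcs and of free circles, we can extend $\sigma_S$ over $\bd\wh S$. The resulting homeomorphism $\bd\wh S\to\bd\wh{S'}$ is homotopic in $\wh{S'}$ to the map induced by $\phi$; the homotopies on $A(S)$ and on the free arcs fit together because anchors are contractible. By homotopy extension and Lemma \ref{L: surfaces}, it extends to a homeomorphism $\wh S\to\wh{S'}$. An isotopy relative to the boundary then makes this agree with $\sigma_S$ on the interior corners.

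A rectangle with sides over $e_1$ and $e_2$ identifies $\bd e_1$ with $\bd e_2$ by means of its free arcs, and so does the corresponding rectangle of $L$. The map $\sigma_S$ extends over the rectangle exactly when our chosen bijections commute with these identifications. So all the choices can be made consistently, provided that two conditions hold:
\begin{enumerate}
\item[(a)] the permutation of endpoints induced by a closed chain of rectangles is trivial in $K$ if and only if it is trivial in $L$;
\item[(b)] any chain of rectangles, possibly empty, between the seams of two prescriptions transports one prescription to the other.
\end{enumerate}
For (a), a closed route along the chain is peripheral exactly when the permutation is trivial, so Lemma \ref{L: peripheral} applies.

For (b), let the prescriptions come from sides $s_0$ and $s_1$. Choose an endpoint $p$ of the first seam, and follow it along the chain to an endpoint $q$ of the last. Let $\beta_0$ and $\beta_1$ be the free arcs leaving $s_0$ at $p$ and $s_1$ at $q$. The reverse of $\beta_0$, the free arcs of the rectangles, and $\beta_1$ form a peripheral route. Its image under $\phi$ is peripheral. By $(*)$, a representative of this image in the boundary must begin with the reverse of $\beta_0'$ and end with $\beta_1'$. Hence the chain in $L$ carries the prescribed image of $p$ to the prescribed image of $q$. This proves (b).
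\end{proof}

It remains to identify the factors that are manifolds.

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $h\colon X\to Y$ be a homeomorphism between the two products. If some $Y_j$ were an arc, then $Y$, and hence $X$, could be deformed into its boundary by a stratified homotopy. This is impossible by Lemma \ref{L: essential} and Proposition \ref{P: Lebesgue}. So Lemma \ref{L: pairing} and Proposition \ref{P: cancel} apply, and they match the singular factors.

Let $M$ and $M'$ be the products of the remaining factors of $X$ and of $Y$. Choose corresponding minimal strata in all the singular factors. By Lemma \ref{L: minimal}, $h$ restricts to a homeomorphism $M\times T\to M'\times T'$, where $T\cong T'$ is a product of arcs and $k$ circles. Each factor of $M$ or $M'$ is a circle, a M\"obius band, a sphere, a projective plane, a Klein bottle, or a surface with $\chi<0$. Suppose that $M$ has $a$ factors that are circles or M\"obius bands, $b$ Klein bottles and $r$ projective planes. The center of $G=\pi_1(M\times T)$ is $\Z^{a+b+k}\times(\Z/2)^r$. The quotient $\bar G$ of $G$ by its center is the product of $b$ infinite dihedral groups and the fundamental groups of the factors with $\chi<0$.

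Each of these groups is nonabelian and centerless, and its nontrivial elements have abelian centralizers. So each is directly indecomposable. As is well known, such a decomposition of $\bar G$ is unique. Indeed, each direct factor is the centralizer of the others, and any centralizer splits along any second direct decomposition. Thus $h_*$ matches the direct factors of $\bar G$ on the two sides.

Consequently, $M$ and $M'$ have the same number of Klein bottles and the same closed surfaces with $\chi<0$. Their bordered surfaces with $\chi<0$ are paired off. The center now determines $a$ and $r$, the rank of $\pi_2$ determines the number of spheres, and the equality $\dim M=\dim M'$ determines the number of M\"obius bands.

Finally, let $F$ and $F'$ be paired bordered surfaces with $\chi<0$, and write $X=F\times Z$. The map $\theta=\pr_{F'}\circ h$ carries $\pi_1F$ isomorphically onto $\pi_1F'$. It kills $\pi_1Z$, whose image must be central. Since $F'$ is aspherical, $\theta\simeq\phi\circ\pr_F$ for a homotopy equivalence $\phi\colon F\to F'$. In the same way, $h^{-1}$ gives a homotopy inverse of $\phi$.

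Let $\alpha$ be a loop in $F$ such that $\phi\alpha$ is homotopic to a boundary circle, and let $\zeta$ be a product of essential routes in $Z$. Then $h\circ(\alpha\times\zeta)$ is stratified homotopic into $\bd Y$. By Proposition \ref{P: Lebesgue}, an odd power of $\alpha$ is homotopic into $\bd F$. The same holds for the inverse of $\phi$. In a surface with $\chi<0$, the boundary circles generate pairwise nonconjugate maximal cyclic subgroups. Therefore $\phi$ is homotopic to a map that restricts to a homeomorphism $\bd F\to\bd F'$, and Lemma \ref{L: surfaces} gives $F\cong F'$.
\end{proof}

\section{Cancellation and Cartesian roots}\label{S: roots}

Problem 77(a) of the Scottish Book \cite{M}, due to Ulam, asks whether spaces with homeomorphic squares must be homeomorphic. (For the metric version of the problem, see Lytchak \cite{L}.) We now apply the preceding results to this question and to the related question of cancellation. Comparing multiplicities of prime factors in Theorem \ref{T: main} gives the following at once.

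\begin{corollary}
Let $X$ and $Z$ be products of prime factors other than arcs, and let $Y$ be any product of factors. If $X\times Z\cong Y\times Z$, or if $X^n\cong Y^n$ for some $n\geq1$, then $X\cong Y$.
\end{corollary}

For polyhedra of dimension at most two, the statement about powers is due to Rosicki \cite{R87,R90b}. Singular factors can also be recovered after multiplication by closed manifolds of any dimension.

\begin{corollary}
Let $K$ and $L$ be prime singular factors, and let $M$ and $M'$ be closed connected manifolds. If $K\times M\cong L\times M'$, then $K\cong L$.
\end{corollary}

\begin{proof}
Regard $M$ and $M'$ as having one stratum each, with a point as essential route. The proof of Proposition \ref{P: strata} is unchanged, and it gives \eqref{E: paired} with $Z=M$ and $Z'=M'$. The only other properties of $Z$ and $Z'$ used in proving Proposition \ref{P: cancel} are that they are compact, connected, locally connected, and homotopy equivalent to finite complexes.
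\end{proof}

In dimension three, Ulam's question has a negative answer, even for lens spaces \cite{KS02}. We will see that a single intrinsic vertex is enough to restore uniqueness.

Let $X$ be a compact connected $3$--dimensional topological pseudomanifold. Let $X(1)$ be the set of points with no Euclidean neighborhood. Let $X(0)\subset X(1)$ be the set of points with no neighborhood that is the product of $\R$ with the open cone on a disjoint union of circles. Banagl and Friedman \cite[Section 2]{BF} showed that $X$ can be triangulated. They also showed that, in any triangulation, every triangle lies in exactly two tetrahedra, and $X(1)$ and $X(0)$ are subcomplexes of dimensions at most $1$ and $0$. We stratify $X$ by the components of $X-X(1)$, the components of $X(1)-X(0)$ (\emph{seams}), and the points of $X(0)$ (\emph{vertices}).

\begin{theorem}\label{T: pseudo}
Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be compact connected $3$--dimensional topological pseudomanifolds, and suppose that every $X_i$ has a vertex. If $\prod X_i\cong\prod Y_i$, then $X_i\cong Y_i$ for all $i$ after renumbering.
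\end{theorem}

\begin{proof}
We first check that Proposition \ref{P: strata} holds for these products. The link $\Lambda$ of a singular point is obtained from a closed, possibly disconnected, surface by identifying finitely many points. Let $B$ be its set of nonmanifold points. At a seam point, or at a vertex with $B=\emptyset$, the local homology has rank at least $2$. Every other vertex is a limit of seam points. So the union of the strata of depth $0$ in a product is its set of Euclidean points.

For the remaining depths, replace $\mathcal B(x)$ by the homology of the Euclidean part of a small standard neighborhood of $x$. This is topologically defined as an inverse limit, and it is the tensor product of the corresponding groups for the coordinates. At a singular coordinate it is $H_*(\Lambda-B)$.

At a coordinate of depth $1$, this group has rank at least $2$, whereas it has rank $1$ at a regular coordinate. At a coordinate of depth $2$, the group at a nearby point over $b\in B$ is the homology of the small circles about $b$. Suppose that it maps isomorphically to $H_*(\Lambda-B)$. Then each component of $\Lambda-B$ has exactly one end at $b$, and its $H_1$ is one-dimensional and generated by the circle about that end. So each component is an open annulus. If this holds for every $b$, then $B$ has two points and $\Lambda$ is the suspension of a disjoint union of circles, which is impossible at a vertex. The proof of Proposition \ref{P: strata} now goes through.

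Choose a vertex in each $X_i$. This gives a $0$--dimensional stratum $p$ of the product, and its image is again a $0$--dimensional stratum. By the first paragraph of the proof of Lemma \ref{L: pairing}, the copy of $X_i$ through $p$ is carried onto a product $\prod_jA_j$, where $A_j\subset Y_j$ is a closed connected union of strata. Each $A_j$ has dimension $0$, $1$ or $3$. So either all but one of them are points, or $X_i$ is a product of three graphs.

In the latter case all three graphs are circles, since the non-Euclidean points of $X_i$ form a set of dimension at most $1$. But then $X_i$ is a torus, which has no vertex. Hence the copy of $X_i$ is carried into the copy of a single $Y_j$ through the image of $p$. By symmetry it is carried onto that copy, and the theorem follows.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be compact connected $3$--dimensional topological pseudomanifolds with $X(0)\neq\emptyset$. If $X^n\cong Y^n$ for some $n\geq1$, then $X\cong Y$.
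\end{corollary}

Finally, we note that Theorem \ref{T: main} identifies the arc as the only cause of nonuniqueness among factors of dimension at most two, but does not classify the products in which an arc does occur. In such a product every route can be pushed into the boundary, so Proposition \ref{P: Lebesgue} gives no information.

\end{document}
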